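\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dst}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{The sample complexity of entropic transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many independent samples are needed to approximate an entropic transfer operator with regularization $\eps$. For any map and any measure on a compact metric space, the error in operator norm is $O(m^{-3/2}N^{-1/2})$, where $m$ is the least mass of an $\eps$-ball. For an invariant doubling measure of dimension $D$ it is $O(\eps^{-D}N^{-1/2})$. Both bounds carry over to eigenvalues, and both are attained up to constants. The worst-case sample size is thus $\eps^{-2D}$, and not the value $\eps^{-D/2}$ found for lattices on the torus. A change of normalization recovers the latter up to a logarithm.
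\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivation}

A map $F$ on a state space $\cX$ acts linearly on distributions through its transfer operator. Eigenvalues near the unit circle indicate almost invariant and almost cyclic sets \cite{DJ}. Junge, Matthes and Schmitzer \cite{JMS} compose this operator with an entropic optimal transport plan. They obtain a compact Markov operator $T^\eps$ on $L^2(\mu)$, which resolves the dynamics down to the length $\sqrt\eps$. Applied to a measure $\mu^N$ on $N$ points, the same construction gives a matrix $T^{N,\eps}$ that preserves $\mu^N$ exactly.

Their main result \cite[Proposition 1]{JMS} states that, for fixed $\eps$, an extension of $T^{N,\eps}$ converges to $T^\eps$ in norm as $\mu^N\to\mu$ weakly. The proof is by compactness and gives no rate. For a lattice on the $d$-torus they find the requirement $N\gg\eps^{-d/2}$. They ask in their conclusion whether, in general, $N$ scales with the dimension of the support of $\mu$.

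The closest later work is by Bi, Sarrazin, Schmitzer and Stier \cite{BSSS}, who prove rates for a variant with two blurring steps. Their kernel estimate rests on \cite{Luise}, where the constant is exponential in $1/\eps$, and their passage to the spectrum adds an error that decays at a dimension-dependent Wasserstein rate.

For entropic transport itself, Rigollet and Stromme \cite{RS} prove the rate $N^{-1/2}$ for the density of the plan, again with an exponential constant. Polynomial constants at this rate are known under geometric hypotheses. Stromme \cite{Str} treats measures on manifolds. Gonz\'alez-Sanz, Nutz and Stromme \cite{GNS} treat densities bounded above and below on connected domains in $\R^d$, and bound the mean squared error of the potentials by $\eps^{-7d-4}/N$. Belomestny \cite{Bel} obtains uniform bounds under a stability hypothesis, and names disconnected domains as an obstacle. Invariant sets are often disconnected or fractal, and the two marginals $\mu^N$ and $F_\#\mu^N$ are dependent, so these polynomial bounds do not apply here.

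\subsection{Contribution and outline}

We let $\mu^N$ be the empirical measure of an independent sample and find the worst-case size of the error, as a function of both $N$ and $\eps$.
\begin{enumerate}
\item With no hypothesis on $F$ or $\mu$, the error is at most $Cm(\eps)^{-3/2}N^{-1/2}$. Here $m(\eps)$ is the least mass of an $\eps$-ball and $C$ is an absolute constant (Theorem~\ref{thm:general}).
\item If $\mu$ is invariant and doubling, and balls of radius $r$ have mass at least $cr^D$, the error is at most $C\eps^{-D}N^{-1/2}$ (Theorem~\ref{thm:regular}).
\item Both bounds hold for the spectrum, up to the norm of the resolvent (Theorem~\ref{thm:spectrum}). Neither bound on the error can be improved (Propositions~\ref{prop:star} and~\ref{prop:corner}).
\end{enumerate}
This answers the question of \cite{JMS} for independent samples. The sample size is governed by the intrinsic dimension, but its worst-case exponent is four times that of the lattice. Already for $x\mapsto-x$ on $[-2,-1]\cup[1,2]$ one needs $N\gg\eps^{-2}$. The reason is that $\mu^N$ and $F_\#\mu^N$ differ by a mass of order $N^{-1/2}$ on each interval. The plan carries this mass across the gap, and takes it from a neighbourhood of the endpoint of size $\eps$ rather than $\sqrt\eps$. If $\mu^N$ need not be preserved exactly, then $N\gg\eps^{-D/2}\log N$ suffices (Theorem~\ref{thm:self}).

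As in \cite{RS,Str}, we start from the marginal defects of the true kernel on the sample. We then avoid spectral gaps, which can be exponentially small. Instead we use a principle from the theory of electrical networks \cite{LP}: the current across a level set of the potential is bounded by the total source. For the second bound we also use that the sources are nearly symmetric in law.

Section~\ref{sec:background} recalls the construction. The two upper bounds are proved in Sections~\ref{sec:general} and~\ref{sec:regular}, and their consequences in Section~\ref{sec:consequences}. Section~\ref{sec:examples} contains the lower bounds and Section~\ref{sec:self} the modified method.

\subsection{General hypotheses and notations}

The metric space $(\cX,\dst)$ is compact with diameter at most one, $F:\cX\to\cX$ is Borel, $\mu$ is a probability measure, and $0<\eps\le1/2$. The points $x_1,\dots,x_N$ are independent with law $\mu$. We put
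\[
\mu^N=\frac1N\sum_i\delta_{x_i},\qquad \nu=F_\#\mu,\qquad \nu^N=F_\#\mu^N .
\]
Let $m(\eps)$ be the smaller of $\inf_{x\in\supp\mu}\mu(B(x,\eps))$ and $\inf_{x\in\supp\nu}\nu(B(x,\eps))$. It is positive by compactness. The letters $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$.

\section{Background on entropic transfer operators}
\label{sec:background}

\subsection{Kernels and operators}

A \emph{scaling} is a function $p(x,y)=a(x)b(y)e^{-\dst(x,y)^2/\eps}$ with $\log a$ and $\log b$ bounded and Borel. There is exactly one scaling $g$ with
\begin{equation}\label{eq:marg}
\int g(x,y)\dd\mu(y)=1=\int g(x,y)\dd\nu(x)\qquad\text{for all }x,y\in\cX .
\end{equation}
It is the density of the entropic plan from $\nu$ to $\mu$, and it is symmetric if $\nu=\mu$; see \cite[Section 3]{JMS}. The cost is $2$-Lipschitz in each variable, and by \eqref{eq:marg} the functions $\eps\log a$ and $\eps\log b$ are so too. Hence
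\begin{equation}\label{eq:loglip}
|\log g(x,y)-\log g(x',y')|\le 4\big(\dst(x,x')+\dst(y,y')\big)/\eps .
\end{equation}
Let $g^N$ be the corresponding scaling for $\nu^N$ and $\mu^N$. With $t(x,y)=g(F(x),y)$ and $t^N(x,y)=g^N(F(x),y)$, the operators of \cite{JMS} are
\[
T^\eps h(y)=\int h(x)t(x,y)\dd\mu(x),\qquad T^{N,\eps}h(y)=\int h(x)t^N(x,y)\dd\mu^N(x).
\]
They act on $L^2(\mu)$ and $L^2(\mu^N)$, respectively.

\subsection{The error}

Let $T_0^{N,\eps}$ be the operator on $L^2(\mu^N)$ with the true kernel $t$. We study
\[
E^{N,\eps}:=\|T^{N,\eps}-T_0^{N,\eps}\|=\|g^N-g\|_N .
\]
Here $\|k\|_N$ is the norm of the integral operator with kernel $k$ from $L^2(\nu^N)$ to $L^2(\mu^N)$. The two expressions agree because $f\mapsto f\circ F$ is an isometry from $L^2(\nu^N)$ into $L^2(\mu^N)$. Section~\ref{sec:consequences} passes from $E^{N,\eps}$ to $T^\eps$ itself.

We bound operator norms by the Hilbert--Schmidt norm or by the Schur test. The latter says that the norm is at most the geometric mean of the largest row integral and the largest column integral of $|k|$. For the inequalities of Bernstein and McDiarmid we refer to \cite{BLM}.

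\section{Convergence rate for general systems}
\label{sec:general}

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that, for all $\cX$, $F$, $\mu$, $\eps$ and $N$,
\[
\E\min\{1,E^{N,\eps}\}\le C\,m(\eps)^{-3/2}N^{-1/2}.
\]
\end{theorem}

The measure need not be invariant and its support need not be connected. If $m(\eps)\ge c\eps^D$, then $N\gg\eps^{-3D}$ samples suffice, whatever the ambient dimension.

\subsection{Blocks and sampling errors}

Partition $\supp\nu$ and $\supp\mu$ into finitely many Borel \emph{blocks} of diameter at most $4\eps$, whose $\nu$-mass and $\mu$-mass, respectively, is at least $m$. The Voronoi cells of maximal $2\eps$-separated sets achieve this with $m=m(\eps)$.

A nonnegative function of one or two variables is \emph{flat} if it changes at most by a factor $K$ when each variable moves within its block. Here $K$ is always an absolute constant. By \eqref{eq:loglip} the kernel $g$ is flat, so $g\le C/m$ on the supports by \eqref{eq:marg}.

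Let $\Omega_0$ be the event that the empirical mass of every block is between $1/2$ and $3/2$ times its true mass. Chebyshev's inequality gives
\begin{equation}\label{eq:Omega0}
\bP(\Omega_0^c)\le 8/(Nm^2).
\end{equation}
On $\Omega_0$, the integrals of a flat function against the true and the empirical measures agree up to a constant factor.

The \emph{defects} of a scaling $p$ are
\[
\xi_p(x)=\int p(x,y)\dd\mu^N(y)-1,\qquad \eta_p(y)=\int p(x,y)\dd\nu^N(x)-1 .
\]
Norms of $\xi_p$ refer to $\nu^N$, and norms of $\eta_p$ to $\mu^N$. We put $\zeta^2=\|\xi_g\|_2^2+\|\eta_g\|_2^2$.

\begin{lemma}\label{lem:sampling}
Let $Nm\ge1$. Then $\E\zeta^2\le C/(Nm)$. If $G$ is flat and nonrandom with $\iint G\dd\nu\dd\mu=1$, then $\theta=\iint G\dd\nu^N\dd\mu^N-1$ satisfies $\E[\one_{\Omega_0}\theta^4]\le C(Nm)^{-2}$.
\end{lemma}

\begin{proof}
A flat function $f$ with $\int f\dd\mu=1$ is bounded by $C/m$. The second and fourth central moments of $f(x_i)$ are therefore at most $C/m$ and $C/m^3$. Thus $\int f\dd\mu^N-1$ has fourth moment at most $C(Nm)^{-2}$. This remains true conditionally on $x_1$, even if $f$ depends on $x_1$, because the first summand contributes at most $C/(Nm)$. The same holds for $\nu^N$. Taking $f=g(F(x_1),\cdot)$ and $f=g(\cdot,x_1)$ gives the bound on $\zeta$.

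Next put $\bar G(x)=\int G(x,y)\dd\mu(y)$, and $\vartheta(x)=\int G(x,y)\dd\mu^N(y)/\bar G(x)-1$ where $\bar G(x)>0$. Then
\[
\theta=\int\bar G\vartheta\dd\nu^N+\int\bar G\dd(\nu^N-\nu).
\]
The second term has just been treated. On $\Omega_0$, H\"older's inequality bounds the fourth power of the first by $C\int\bar G\vartheta^4\dd\nu^N$. The expectation of this integral is $\E[(\bar G\vartheta^4)(F(x_1))]\le C(Nm)^{-2}$.
\end{proof}

\subsection{Stability of the Sinkhorn scaling}

Given a scaling $p$, write $g^N=p\,e^{u(x)-v(y)}$ and $q=p\,\nu^N\otimes\mu^N$. The marginal conditions on $g^N$ give, for bounded $\phi$ and $\psi$,
\begin{equation}\label{eq:balance}
\iint\big(\phi(x)-\psi(y)\big)\big(e^{u(x)-v(y)}-1\big)\dd q=-\int\phi\,\xi_p\dd\nu^N+\int\psi\,\eta_p\dd\mu^N .
\end{equation}
Let $J_p\ge0$ be the value of the left-hand side for $\phi=u$ and $\psi=v$.

\begin{proposition}\label{prop:stability}
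On $\Omega_0$, every flat scaling $p$ satisfies
\begin{equation}\label{eq:stab1}
\|g^N-p\|_N\le\|\xi_p\|_\infty+\|\eta_p\|_\infty+\frac Cm\big(\|\xi_p\|_1+\|\eta_p\|_1\big).
\end{equation}
If moreover $|\xi_p|,|\eta_p|\le1$, then
\begin{equation}\label{eq:stab2}
\|g^N-p\|_N\le\|\xi_p\|_\infty+\|\eta_p\|_\infty+C\sqrt{J_p/m}.
\end{equation}
\end{proposition}

The potentials $u$ and $v$ may be large, for instance on one side of a gap. The proposition controls the kernel without controlling them.

\begin{proof}
By the Schur test and symmetry it suffices to bound the row integrals. Fix $x\in\supp\nu^N$, let $Q$ be its block, and put
\[
R(x,\tau)=\int|e^{\tau-v(y)}-1|\,p(x,y)\dd\mu^N(y).
\]
The row integral in question is $R(x,u(x))$. Since $\int e^{u(x)-v}p(x,\cdot)\dd\mu^N=1$, we have
\[
\int|e^{u(x)-v}-e^{\tau-v}|\,p(x,\cdot)\dd\mu^N=\Big|1-\int e^{\tau-v}p(x,\cdot)\dd\mu^N\Big|\le|\xi_p(x)|+R(x,\tau).
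\]
Hence $R(x,u(x))\le|\xi_p(x)|+2R(x,\tau)$ for every $\tau$, and it remains to choose $\tau$.

For \eqref{eq:stab1}, let $\tau$ be a median of $u$ on $Q$ with respect to $\nu^N$. Apply \eqref{eq:balance} with $\phi=\one_{u\ge\tau}$ and $\psi=\one_{v\ge\tau}$. The integrand on the left is nonnegative, and it is at least $e^{\tau-v(y)}-1$ at points $(x',y)$ with $u(x')\ge\tau>v(y)$. By flatness,
\[
\frac{\nu^N(Q)}{2K}\int(e^{\tau-v})\vphantom{\big|}\one_{v<\tau}\,p(x,\cdot)\dd\mu^N-\frac{\nu^N(Q)}{2K}\int\one_{v<\tau}\,p(x,\cdot)\dd\mu^N\le\|\xi_p\|_1+\|\eta_p\|_1 .
\]
This bounds the part of $R(x,\tau)$ where $v<\tau$. For the part where $v>\tau$, take $\phi=\one_{u>\tau}$ and $\psi=\one_{v>\tau}$, and use the points with $u(x')\le\tau<v(y)$. Altogether $R(x,\tau)\le8K(\|\xi_p\|_1+\|\eta_p\|_1)/m$.

For \eqref{eq:stab2}, the inequality $(e^s-1)^2\le\frac12s(e^s-1)(e^s+1)$ and Cauchy--Schwarz give
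\[
\int_QR(x',u(x'))\dd\nu^N(x')\le\big(\tfrac32J_p\,\nu^N(Q)\big)^{1/2}.
\]
So some $x'\in Q$ has $R(x',u(x'))\le C\sqrt{J_p/m}$. Take $\tau=u(x')$ and use $R(x,\tau)\le KR(x',\tau)$.
\end{proof}

We apply the proposition after one normalization step. Suppose that $p$ is flat and that $1+\xi_p$ and $1+\eta_p$ lie between two positive absolute constants. Then
\[
p^\flat(x,y)=\frac{p(x,y)}{(1+\xi_p(x))(1+\eta_p(y))}
\]
is a flat scaling. Direct computation gives
\begin{equation}\label{eq:flat}
|p^\flat-p|\le Cp\,\big(|\xi_p(x)|+|\eta_p(y)|\big),\qquad
|\xi_{p^\flat}(x)|\le C\int p(x,y)|\eta_p(y)|\dd\mu^N(y),
\end{equation}
and the analogous bound for $\eta_{p^\flat}$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $Nm^3\ge1$. On $\Omega_0$ we have $1+\xi_g\asymp1$ and $1+\eta_g\asymp1$, so \eqref{eq:flat} applies to $g$. Since $g\le C/m$, the Hilbert--Schmidt norm of $g^\flat-g$ is at most $Cm^{-1/2}\zeta$. The defects of $g^\flat$ are at most $C\zeta/m$ in $L^\infty$ and at most $C\zeta$ in $L^1$. Now \eqref{eq:stab1} gives $E^{N,\eps}\le C\zeta/m$ on $\Omega_0$. Lemma~\ref{lem:sampling} and \eqref{eq:Omega0} finish the proof.
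\end{proof}

\section{Convergence rate for invariant doubling measures}
\label{sec:regular}

We now assume, for some $C_0,D>0$ and all $x\in\cX$ and $0<r\le1$, that
\begin{equation}\tag{R}\label{eq:R}
F_\#\mu=\mu,\qquad \mu(B(x,2r))\le C_0\,\mu(B(x,r)),\qquad \mu(B(x,r))\ge r^D/C_0 .
\end{equation}
Thus $\cX$ is the support of $\mu$. Examples are smooth positive densities on compact manifolds and natural measures on self-similar Cantor sets. Every doubling measure satisfies the last condition for some $D$. Under \eqref{eq:R}, constants may depend on $C_0$ and $D$.

\begin{theorem}\label{thm:regular}
Under \eqref{eq:R}, for all $\eps$ and $N$,
\[
\E\min\{1,E^{N,\eps}\}\le C\,\eps^{-D}N^{-1/2}.
\]
\end{theorem}

No regularity of $F$ is needed. The factor $\eps^{-D}$ is the reciprocal mass of a block. So the theorem says that the mass rerouted through a block is of order $N^{-1/2}$, although the total mismatch between $\nu^N$ and $\mu^N$ at scale $\sqrt\eps$ can be of order $\eps^{-D/4}N^{-1/2}$. We first prove this for a finite network, and then compare the network with $g^N$. In this section we may assume $N\ge\eps^{-2D}$.

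\subsection{Cubes and Gaussian bounds}

A doubling space has a system of dyadic cubes \cite{Christ,HK}. We use it in the following form. There are finite Borel partitions $\cD_r$ of $\cX$, for $0<r\le1$, such that $\cD_r$ refines $\cD_{r'}$ if $r\le r'$, and each cube in $\cD_r$ has diameter at most $r$ and contains a ball of radius $cr$. So each cube in $\cD_r$ has mass at least $cr^D$, and $\#\cD_r\le Cr^{-D}$.

The blocks are now the cubes of $\cD_\eps$, and $m=c\eps^D$. The cubes $A_1,\dots,A_n$ of $\cD_{\sqrt\eps}$ are called \emph{cells}, and $\mu_k=\mu(A_k)$. Note that $n^2\le C\eps^{-D}\le C\sqrt N$. By doubling, for $R\ge1$ there are at most $CR^C$ cells within distance $R\sqrt\eps$ of a given one, and their masses agree up to a factor $CR^C$.

Write $g(x,y)=a(x)a(y)e^{-\dst(x,y)^2/\eps}$. We claim that
\begin{equation}\label{eq:gauss}
a\asymp\mu_k^{-1/2}\quad\text{on }A_k .
\end{equation}
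Put $a_k=\int_{A_k}a\dd\mu$. By \eqref{eq:marg}, $a\le e/a_k$ on $A_k$, and so $a_k^2\le e\mu_k$. For $x\in A_k$ it follows that
\[
1/a(x)\le\sum_la_le^{-\dist(A_k,A_l)^2/\eps}\le C\sqrt{\mu_k}.
\]
This is the lower bound. It gives $a_k\ge c\sqrt{\mu_k}$, and hence the upper bound.

Let $\bar g_{kl}=(\sup g)^2/\inf g$, with both extrema taken over $A_k\times A_l$. If $R=\dist(A_k,A_l)/\sqrt\eps$, then \eqref{eq:gauss} gives $\bar g_{kl}\le C(\mu_k\mu_l)^{-1/2}e^{-R^2+4R}$. Therefore
\begin{equation}\label{eq:gbar}
\sum_l\bar g_{kl}\,\mu_l\le C .
\end{equation}

\subsection{A network with random sources}

Put $\pi_{kl}=\iint_{A_k\times A_l}g\dd\mu\dd\mu=\pi_{lk}>0$. For $s\in\R^n$ with zero sum, the strictly convex function $\sum_{k,l}\pi_{kl}\cosh(w_k-w_l)-s\cdot w$ on $\R^n$ modulo constants has a unique minimizer $w(s)$. Its \emph{currents} satisfy
\[
I_{kl}(s):=2\pi_{kl}\sinh\big(w_k(s)-w_l(s)\big),\qquad \sum_lI_{kl}(s)=s_k .
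\]
Clearly $w(-s)=-w(s)$.

Given $s$, $s'$ and $\tau\in\R$, let $U=\{k:w_k(s)-w_k(s')>\tau\}$. Summing over $k\in U$ gives
\begin{equation}\label{eq:cut}
\sum_{k\in U,\,l\notin U}\big(I_{kl}(s)-I_{kl}(s')\big)=\sum_{k\in U}(s_k-s'_k)\le\tfrac12\|s-s'\|_1 ,
\end{equation}
and every term on the left is positive. In particular $|I_{kl}(s)-I_{kl}(s')|\le\frac12\|s-s'\|_1$ for all $k,l$.

The relevant source is $\sigma_k=\nu^N(A_k)-\mu^N(A_k)$. From now on $w=w(\sigma)$ and $I=I(\sigma)$. Define the closed sets $\Sigma_{kl}=\{s:w_k(s)\le w_l(s)\}$ and
\[
f_{kl}(s)=\dist_1(s,\Sigma_{kl})-\dist_1(s,\Sigma_{lk}),\qquad\delta_{kl}=|f_{kl}(\sigma)| ,
\]
where $\dist_1$ is the $\ell^1$-distance. Thus $\delta_{kl}$ is the least change of $\sigma$ that stops or reverses the current between $k$ and $l$. We have $|I_{kl}|\le\delta_{kl}\le\|\sigma\|_1$.

\begin{lemma}\label{lem:symmetry}
$\E\delta_{kl}^3\le CN^{-3/2}$.
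\end{lemma}

\begin{proof}
The function $f_{kl}$ is odd and $2$-Lipschitz. Changing one sample changes $f_{kl}(\sigma)$ by at most $8/N$. By McDiarmid's inequality it suffices to show $|\E f_{kl}(\sigma)|\le CN^{-1/2}$.

Let $N_{ij}$ be the number of sample points in $F^{-1}(A_i)\cap A_j$, and $\lambda_{ij}=\E N_{ij}$. Since $\mu$ is invariant,
\[
\sigma=\frac1N\sum_{i,j}(N_{ij}-\lambda_{ij})(\mathbf e_i-\mathbf e_j),
\]
where the $\mathbf e_i$ are the unit vectors. Replace the sample size by a Poisson variable of mean $N$. The counts become independent Poisson variables $N'_{ij}$, and $\E\sum|N_{ij}-N'_{ij}|\le\sqrt N$.

The mean central limit theorem \cite{Gold} states that a sum of independent centred variables $Y_i$, of total variance $\lambda$, is within $1$-Wasserstein distance $\lambda^{-1}\sum\E|Y_i|^3$ of the normal law with the same variance. Split a Poisson variable into many small independent ones and pass to the limit. This shows that $N'_{ij}-\lambda_{ij}$ can be coupled to a centred Gaussian with mean error at most one.

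So $\sigma$ can be coupled to a centred Gaussian vector $\sigma^G$ with zero sum such that
\[
\E\|\sigma-\sigma^G\|_1\le2N^{-1/2}+2n^2/N\le CN^{-1/2}.
\]
Finally, $\E f_{kl}(\sigma^G)=0$ by symmetry.
\end{proof}

We also need to bound sums of many currents. Let $\rho_j=2^j\sqrt\eps$. A pair $(k,l)$ has \emph{scale} $0$ if $\dist(A_k,A_l)<16\rho_0$, and scale $j\ge1$ if $8\rho_j\le\dist(A_k,A_l)<16\rho_j$. Only scales with $\rho_j\le1$ occur. For $S\in\cD_{\rho_j}$, let $Y_{j,S}$ be the sum of $|I_{kl}|$ over the pairs of scale $j$ with $A_k\subset S$.

Let $\Omega_1=\{\|\sigma\|_1\le\eps^{D/2}\}$. Since $\E\|\sigma\|_1\le2\sqrt{n/N}$, we have $\bP(\Omega_1^c)\le C\eps^{-D}N^{-1/2}$.

\begin{lemma}\label{lem:cluster}
$\E[\one_{\Omega_1}Y_{j,S}^3]\le CN^{-3/2}$.
\end{lemma}

\begin{proof}
For $j=0$ the sum has at most $C$ terms, and Lemma~\ref{lem:symmetry} applies. For $j\ge1$, each $A_l$ that occurs lies in one of at most $C$ cubes $S'\in\cD_{\rho_j}$ with $6\rho_j\le\dist(S,S')\le16\rho_j$. Fix one such $S'$, and identify cubes with their sets of cell indices. Fix $k_0\in S$ and $l_0\in S'$, and put
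\[
\delta_*=\sum_{k,l\in S\cup S'}\delta_{kl},\qquad \Pi=\sum_{S\times S'}\pi_{kl},\qquad\sinh\omega=\delta_*/\pi_* .
\]
Here $\pi_*$ is the least $\pi_{kl}$ with $k,l$ both in $S$ or both in $S'$. We claim that
\begin{equation}\label{eq:cluster}
\sum_{S\times S'}|I_{kl}|\le\delta_{k_0l_0}+2\Pi\sinh6\omega .
\end{equation}

By symmetry, assume $w_{k_0}\ge w_{l_0}$. Choose $\sigma'\in\Sigma_{k_0l_0}$ with $\|\sigma-\sigma'\|_1=\delta_{k_0l_0}$, and write $w'=w(\sigma')$. For both sources, the currents inside $S$ and inside $S'$ are at most $2\delta_*$. Hence $w$ and $w'$ oscillate by at most $\omega$ on each of the two cubes.

If $w_{k_0}-w_{l_0}\le4\omega$, then $|w_k-w_l|\le6\omega$ on $S\times S'$, and \eqref{eq:cluster} follows. Otherwise
\[
w_k-w_l>2\omega\ge w'_k-w'_l\qquad\text{on }S\times S' .
\]
Then one level of $w-w'$ separates $S$ from $S'$. On $S\times S'$ we have $I_{kl}>0$ and $I_{kl}(\sigma')\le2\pi_{kl}\sinh2\omega$. So \eqref{eq:cluster} follows from \eqref{eq:cut}.

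Let $R=2^j$. By \eqref{eq:gauss} and doubling,
\[
\pi_*\ge cR^{-C}e^{-R^2}\mu_{k_0},\qquad\Pi\le CR^Ce^{-36R^2}\mu_{k_0}.
\]
On $\Omega_1$ we also have $\delta_*\le CR^C\mu_{k_0}$. Since $\sinh6\omega\le C(1+\sinh\omega)^5\sinh\omega$, the last term of \eqref{eq:cluster} is at most $CR^Ce^{-30R^2}\delta_*$. The sum $\delta_*$ has at most $CR^C$ terms, so Lemma~\ref{lem:symmetry} finishes the proof.
\end{proof}

Regard $w$ as a function on $\cX$ that is constant on cells. Define
\[
\chi(x,y)=2g(x,y)\sinh|w(x)-w(y)|,\qquad\varphi(x)=\int\chi(x,y)\dd\mu(y).
\]
Both functions are flat, and $\chi$ is symmetric. Let $\bar\varphi_k$ be the $\mu$-mean of $\varphi$ on $A_k$, and put
\[
\Phi_2=\sum_k\mu_k\bar\varphi_k^2,\qquad\Phi_3=\int\varphi^3\dd\mu .
\]

\begin{lemma}\label{lem:phi}
We have
\[
\E[\one_{\Omega_1}\Phi_2]\le\frac{C\eps^{-D}}N,\qquad
\E[\one_{\Omega_1}\Phi_3]\le\frac{C\eps^{-2D}}{N^{3/2}},\qquad
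\E[\one_{\Omega_1}\|\varphi\|_\infty]\le\frac{C\eps^{-D}}{\sqrt N}.
\]
\end{lemma}

\begin{proof}
Write $\varphi=\sum_j\varphi_j$ according to the scale of the pair of cells containing $x$ and $y$. Then $\int_S\varphi_j\dd\mu=Y_{j,S}$ for $S\in\cD_{\rho_j}$.

For pairs of scale $j$ we have $\dst(x,y)\le18\rho_j$. So by \eqref{eq:gauss}, $\varphi_j$ varies by a bounded factor on each cube of $\cD_{\eps/\rho_j}$. This gives $\sup_S\varphi_j\le C(\rho_j/\eps)^DY_{j,S}$. Therefore
\[
\int\varphi_j^3\dd\mu\le C(\rho_j/\eps)^{2D}\sum_SY_{j,S}^3,\qquad
\sum_k\frac1{\mu_k}\Big(\int_{A_k}\varphi_j\dd\mu\Big)^2\le C\eps^{-D/2}\sum_SY_{j,S}^2 .
\]
By Lemma~\ref{lem:cluster}, the expectations of these quantities on $\Omega_1$ are at most $C\rho_j^D\eps^{-2D}N^{-3/2}$ and $C\rho_j^{-D}\eps^{-D/2}N^{-1}$. Minkowski's inequality and summation of two geometric series give the first two claims. The third follows from $\|\varphi\|_\infty^3\le C\Phi_3/m$, which holds by flatness.
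\end{proof}

\subsection{Comparison of the network with the empirical kernel}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Define $\theta_{kl}$ by $\iint_{A_k\times A_l}g\dd\nu^N\dd\mu^N=(1+\theta_{kl})\pi_{kl}$. Let $\kappa>0$ be a small constant, fixed below. Let $\Omega$ be the part of $\Omega_0\cap\Omega_1$ on which $\varphi$, $|\xi_g|$, $|\eta_g|$ and all $|\theta_{kl}|$ are at most $\kappa$.

By \eqref{eq:loglip}, the last three conditions hold if $\mu^N$ and $\nu^N$ have relative error at most $c\kappa$ on every cube of $\cD_{c\kappa\eps}$. Chebyshev's inequality and Lemma~\ref{lem:phi} thus give
\[
\bP(\Omega^c)\le C_\kappa\,\eps^{-D}N^{-1/2}.
\]
We now work on $\Omega$. The constants that follow do not depend on $\kappa$.

\emph{Step 1: the trial kernel.} Let $p=g\,e^{w(x)-w(y)}$. This is a flat scaling with $|p-g|\le\chi$. Hence $\|p-g\|_N\le C\|\varphi\|_\infty$, and
\begin{equation}\label{eq:defects}
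|\xi_p|\le|\xi_g|+C\varphi,\qquad|\eta_p|\le|\eta_g|+C\varphi .
\end{equation}
In particular these defects are at most $C\kappa$, and $p\le C/m$ by flatness.

Let $\xi,\eta,u,v,q,J$ be the objects associated with $p^\flat$. By \eqref{eq:flat}, $|\xi|,|\eta|\le C\kappa$. By \eqref{eq:flat} and \eqref{eq:defects}, each of $\|p^\flat-p\|_N$, $\|\xi\|_\infty$ and $\|\eta\|_\infty$ is at most $C(\|\varphi\|_\infty+m^{-1/2}\zeta)$. So \eqref{eq:stab2} gives
\begin{equation}\label{eq:reduction}
E^{N,\eps}\le C\big(\|\varphi\|_\infty+m^{-1/2}\zeta+\sqrt{J/m}\big).
\end{equation}
By Lemmas~\ref{lem:sampling} and~\ref{lem:phi}, it remains to prove $\E[\one_\Omega J]\le C\eps^{-D}/N$.

\emph{Step 2: an energy estimate.} Put $q_{kl}=q(A_k\times A_l)$ and $z_{kl}=\pi_{kl}e^{w_k-w_l}$. Then $|q_{kl}/z_{kl}-1|\le C\kappa$, and the network equation reads $\sum_l(z_{kl}-z_{lk})=\sigma_k$. Consequently
\[
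\int_{A_k}\xi\dd\nu^N-\int_{A_k}\eta\dd\mu^N=\sum_l\big[(q_{kl}-z_{kl})-(q_{lk}-z_{lk})\big].
\]
Let $\bar v_k$ be the $\mu^N$-mean of $v$ on $A_k$, and let $\bar v$ be the corresponding step function. Then \eqref{eq:balance} becomes
\begin{equation}\label{eq:J}
J=-\int(u-\bar v)\xi\dd\nu^N+\int(v-\bar v)\eta\dd\mu^N-\sum_{k,l}(\bar v_k-\bar v_l)(q_{kl}-z_{kl}).
\end{equation}

The function $H(s)=\sqrt{1+s^2}-1$ is even and convex, and it satisfies
\[
H(s)\le s(e^s-1),\qquad H(s_1+s_2+s_3)\le3\sum_iH(s_i),\qquad|sr|\le\lambda H(s)+r^2/\lambda\ \text{ if }|r|\le\lambda .
\]
We claim that
\begin{equation}\label{eq:poincare}
\int H(u-\bar v)\dd\nu^N+\int H(v-\bar v)\dd\mu^N+\sum_{k,l}z_{kl}H(\bar v_k-\bar v_l)\le C_1J .
\end{equation}
Indeed, $p^\flat\ge c/\mu_k$ on $A_k\times A_k$ by \eqref{eq:gauss}, and $\nu^N(A_k)\asymp\mu^N(A_k)\asymp\mu_k$. Jensen's inequality therefore bounds the first term by $C\iint H(u(x)-v(y))\dd q\le CJ$. For the second, write $v(y)-\bar v_k=(v(y)-u(x))+(u(x)-\bar v_k)$ and average over $x\in A_k$. For the third, write
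\[
\bar v_k-\bar v_l=(\bar v_k-u(x))+(u(x)-v(y))+(v(y)-\bar v_l)
\]
on $A_k\times A_l$. Then integrate against $q$, whose marginals are at most $2\nu^N$ and $2\mu^N$.

Take $\lambda=1/(2C_1)$, and fix $\kappa$ so small that $|\xi|$, $|\eta|$ and $|q_{kl}/z_{kl}-1|$ are at most $\lambda$. Then \eqref{eq:J} and \eqref{eq:poincare} give
\begin{equation}\label{eq:energy}
J\le C\Big(\|\xi\|_2^2+\|\eta\|_2^2+\sum_{k,l}\frac{(q_{kl}-z_{kl})^2}{z_{kl}}\Big).
\end{equation}

\emph{Step 3: the residuals.} Use \eqref{eq:flat}, \eqref{eq:defects}, $p\le g+\chi$ and flatness. For $x\in A_k$ they give
\[
|\xi(x)|\le C\int p(x,\cdot)|\eta_g|\dd\mu^N+C\sum_l\bar g_{kl}\mu_l\bar\varphi_l+C\int\chi(x,\cdot)\varphi\dd\mu .
\]
The squared $L^2(\nu^N)$-norms of the first two terms are at most $C\zeta^2$ and $C\Phi_2$, by the Schur test and \eqref{eq:gbar}. The third term is flat. Since $\varphi\le1$, its square is at most $C\int\chi(x,\cdot)\varphi^2\dd\mu$, whose $\mu$-integral is $C\Phi_3$. The same bounds hold for $\eta$.

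Next,
\[
|q_{kl}-z_{kl}|\le|\theta_{kl}|z_{kl}+C\iint_{A_k\times A_l}\big(|\xi_g(x)|+|\eta_g(y)|+\varphi(x)+\varphi(y)\big)\,p\dd\nu^N\dd\mu^N .
\]
By Cauchy--Schwarz, the terms with $\xi_g$ and $\eta_g$ contribute at most $C\zeta^2$ to \eqref{eq:energy}. By flatness, the term with $\varphi(x)$ is at most $Ce^{w_k-w_l}b_{kl}$, where $b_{kl}=\iint_{A_k\times A_l}\varphi(x)g\dd\mu\dd\mu$. Its contribution is at most a constant times
\[
\sum_{k,l}\big(1+2\sinh|w_k-w_l|\big)\frac{b_{kl}^2}{\pi_{kl}}
\le\sum_{k,l}\bar g_{kl}\mu_k\mu_l\bar\varphi_k^2+\iint\varphi(x)^2\chi\dd\mu\dd\mu\le C\Phi_2+\Phi_3 .
\]
The term with $\varphi(y)$ is treated in the same way. Since $z_{kl}\le\pi_{kl}+\delta_{kl}$, we arrive at
\[
J\le C\Big(\zeta^2+\Phi_2+\Phi_3+\sum_{k,l}(\pi_{kl}+\delta_{kl})\theta_{kl}^2\Big).
\]
By Lemmas~\ref{lem:sampling} and~\ref{lem:symmetry} and Cauchy--Schwarz, the last sum has expectation at most $C(1+n^2N^{-1/2})/(Nm)$ on $\Omega$. Lemmas~\ref{lem:sampling} and~\ref{lem:phi} bound the other terms. As $N\ge\eps^{-2D}$, each of the four bounds is at most $C\eps^{-D}/N$.
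\end{proof}

\section{Consequences: spectrum and operator norm}
\label{sec:consequences}

\subsection{Convergence of the spectrum}

Let $\Delta=m(\eps)^{-3/2}N^{-1/2}$ in general, or $\Delta=\eps^{-D}N^{-1/2}$ under \eqref{eq:R}.

\begin{theorem}\label{thm:spectrum}
Let $\Gamma\subset\{|z|\le2\}$ be a circle in the resolvent set of $T^\eps$ whose closed disc does not contain $0$. Put
\[
\Lambda=\max_{z\in\Gamma}|z|^{-2}\|(z-T^\eps)^{-1}\| .
\]
With probability at least $1-C\Lambda\Delta$, the operator $T^{N,\eps}$ has no eigenvalue on $\Gamma$ and has as many eigenvalues inside $\Gamma$ as $T^\eps$, counted with algebraic multiplicity.
\end{theorem}

Thus a simple nonzero eigenvalue is approximated at the rate $\Delta$, multiplied by a factor that describes its conditioning. No Wasserstein rate enters. The proof uses the observation behind collectively compact approximation \cite{Ans}: a quadrature error becomes small in norm after one more application of the kernel.

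\begin{proof}
Since $\|T^\eps\|\le1$, we have $\|(z-T^\eps)^{-1}\|\ge1/3$ on $\Gamma$, and $\Lambda\ge1/12$. So we may assume $Nm^2\ge1$.

For $h=(h_0,h_1)\in L^2(\mu)\oplus L^2(\mu^N)$ put
\[
K_0h=\int h_0(x)t(x,\cdot)\dd\mu(x),\qquad K_1h=\int h_1(x)t(x,\cdot)\dd\mu^N(x),
\]
where each function is placed in both summands. Put also $\mathcal Eh=(0,(T^{N,\eps}-T_0^{N,\eps})h_1)$. The operators $K_0$ and $K_1+\mathcal E$ are block triangular, with diagonals $(T^\eps,0)$ and $(0,T^{N,\eps})$. On $\Omega_0$, flatness and the Schur test give $\|K_0\|,\|K_1\|\le C$. Hence
\[
\|(z-K_0)^{-1}\|\le C|z|^{-1}\|(z-T^\eps)^{-1}\|\qquad\text{on }\Gamma .
\]

Both $(K_1-K_0)K_0$ and $(K_1-K_0)K_1$ have the kernel
\[
r(x,y)=\int t(x,x')t(x',y)\dd(\mu^N-\mu)(x').
\]
Their norms are therefore at most $r_0$, the norm of $r$ in $L^2((\mu+\mu^N)^{\otimes2})$. Let $M=C/m$ be a bound for $t$, and let $t_2(x,y)=\int t(x,x')t(x',y)\dd\mu(x')$. Then $t_2\le M$ and $\iint t_2\dd\mu\dd\mu=1$.

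Condition on $x$ and $y$, which may be sample points. At most two summands of $r(x,y)$ are then fixed, and they contribute at most $2M^2/N$. The others are centred, with total variance at most $M^2t_2(x,y)/N$. The pairs $x=y=x_i$ have total weight $1/N$, and all other pairs have law $\mu\otimes\mu$. So
\[
\E r_0^2\le C(M^2/N+M^4/N^2)\le C/(Nm^2)\le C\Delta^2 .
\]

Consider the compact operators $L_s=(1-s)K_0+s(K_1+\mathcal E)$ for $0\le s\le1$. Suppose $L_sh=zh$ with $z\in\Gamma$ and $h\ne0$. Then
\[
(z-K_0)h=sz^{-1}(K_1-K_0)L_sh+s\mathcal Eh ,
\]
and on $\Omega_0$ this forces $1\le C\Lambda(r_0+E^{N,\eps})$. By Markov's inequality, \eqref{eq:Omega0} and Theorem~\ref{thm:general} or~\ref{thm:regular}, this is impossible outside an event of probability $C\Lambda\Delta$. Outside that event the Riesz projection of $L_s$ for $\Gamma$ depends continuously on $s$, so its rank is constant.
\end{proof}

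\subsection{Convergence of the extended operator}

A plan $\gamma$ between $\mu$ and $\mu^N$ induces a contraction $P:L^2(\mu)\to L^2(\mu^N)$ by conditional expectation. Following \cite{JMS}, we extend an operator $A$ on $L^2(\mu^N)$ to $\hat A=P^*AP$. If $\gamma$ is induced by a map, then $A$ and $\hat A$ have the same nonzero spectrum. As in \cite[Section 4.7]{JMS}, we do not require $\gamma$ to be optimal.

\begin{proposition}\label{prop:extension}
Assume \eqref{eq:R}, let $F$ be Lipschitz, and let $\eps=\eps_N$ satisfy $N\eps^{D/2}/\log N\to\infty$. There are plans, induced by maps if $\mu$ has no atoms, such that $\|\hat T_0^{N,\eps}-T^\eps\|\to0$ in probability. In particular,
\[
N\eps^{2D}\to\infty\quad\Longrightarrow\quad\|\hat T^{N,\eps}-T^\eps\|\to0\ \text{ in probability.}
\]
\end{proposition}

\begin{proof}
Choose $r=r_N$ with $r/\sqrt\eps\to0$ and $Nr^D/\log N\to\infty$. By Bernstein's inequality,
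\[
\theta:=\max_{Q\in\cD_r}|\mu^N(Q)/\mu(Q)-1|\to0\quad\text{in probability.}
\]
Take $\gamma=\gamma'+\gamma''$, where $\gamma'$ puts the mass $\min\{\mu(Q),\mu^N(Q)\}$ on each $Q\times Q$. Both marginals of $\gamma''$ then give $Q$ a mass of at most $\theta\mu(Q)$. If $\mu$ has no atoms, this can be done by a map. The norm of $\hat T_0^{N,\eps}-T^\eps$ is at most that of the kernel $t(x',y')-t(x,y)$ on $L^2(\gamma)$, in the variables $(x,x')$ and $(y,y')$.

Let $\tilde t(x,y)=a(F(x))a(y)e^{-\dst(F(x),y)^2/(2\eps)}$. By \eqref{eq:gauss} and invariance, its row and column integrals against $\mu$ are bounded. For $\dst(x,x')\le Cr$ we have
\[
\big|e^{-\dst(x',y)^2/\eps}-e^{-\dst(x,y)^2/\eps}\big|\le C(r/\sqrt\eps)\,e^{-3\dst(x,y)^2/(4\eps)} .
\]
Inserted into \eqref{eq:marg}, this gives $|a(x')/a(x)-1|\le Cr/\sqrt\eps$. So whenever $x,x'$ share a cube of $\cD_r$ and $y,y'$ do too,
\[
|t(x',y')-t(x,y)|\le C(r/\sqrt\eps)\,\tilde t(x,y),\qquad t(x',y')\le C\tilde t(x,y).
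\]
By the first bound, the part of the kernel on $\gamma'\otimes\gamma'$ has norm at most $Cr/\sqrt\eps$. By the second, if $\theta\le1$, the integrals of $t(x,y)$ and $t(x',y')$ in either variable are at most $C$ against $\gamma$ and at most $C\theta$ against $\gamma''$. The Schur test then bounds the remaining parts by $C\sqrt\theta$.

The last claim follows from Theorem~\ref{thm:regular} and $\|\hat T^{N,\eps}-\hat T_0^{N,\eps}\|\le E^{N,\eps}$.
\end{proof}

\section{Optimality --- analysis of two reflections}
\label{sec:examples}

In both examples $F(x)=-x$ is an isometry that preserves $\mu$. The cost $\dst(F(x),y)^2$ is symmetric, and hence so is $t^N$.

\subsection{A star}

Let $\cX=\{-n,\dots,n\}$ carry the uniform measure. Put $\dst(0,k)=1/2$ and $\dst(k,l)=1$ for distinct nonzero $k$ and $l$, which we call leaves. For small $\eps$ we have $m(\eps)=m=1/(2n+1)$. As $\eps\to0$, the operator $T^\eps$ tends to the reflection, whose spectrum is $\{\pm1\}$.

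\begin{proposition}\label{prop:star}
Let $n$ be large and $\Delta=m^{-3/2}N^{-1/2}\le1$. With probability at least $c$, the following holds for all sufficiently small $\eps$. We have $E^{N,\eps}\ge c\Delta$, and $T^{N,\eps}$ has an eigenvalue of modulus at most $1-c\Delta$.
\end{proposition}

So Theorem~\ref{thm:general} is optimal, also for eigenvalues and also for invariant measures. The mismatch of all leaves is routed through the centre.

\begin{proof}
The total excess of $\nu^N$ over $\mu^N$ is $s=\sum_{k=1}^n|\mu^N(k)-\mu^N(-k)|$. Comparing second and fourth moments shows that each term has mean at least $c\sqrt{m/N}$. Also $\E s^2\le Cn/N$. By the Paley--Zygmund and Chebyshev inequalities, with probability at least $c$,
\[
s\ge cm\Delta,\qquad|\mu^N(0)/m-1|\le Cm\Delta,\qquad|\mu^N(k)/m-1|\le1/4\ \text{ for all }k .
\]

Fix such a sample. Any limit point $\gamma$ of the entropic plans as $\eps\to0$ is an optimal plan from $\nu^N$ to $\mu^N$. If $\gamma(0,0)>0$, no mass moves directly between two leaves, since the route through $0$ is cheaper. The whole excess then enters $0$. In any case,
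\[
\alpha:=\gamma(0,0)/\mu^N(0)\le(1-s/\mu^N(0))_+\le1-c\Delta .
\]
Let $h=\one_{\{0\}}$. Along the subsequence, the Rayleigh quotients of $T^{N,\eps}$ and $T_0^{N,\eps}$ at $h$ tend to $\alpha$ and to $\mu^N(0)/m\ge1-Cm\Delta$. This proves the first claim for large $n$.

By optimality, a leaf $k$ that receives mass from $0$ sends none away. So $\gamma(0,k)\le\frac25\mu^N(k)$ for all leaves. In the limit,
\[
\|T^{N,\eps}h\|^2/\|h\|^2\le\alpha^2+\tfrac25(1-\alpha)\le1-\tfrac35(1-\alpha).
\]
As $T^{N,\eps}$ is self-adjoint, the second claim follows.
\end{proof}

\subsection{Two corners facing each other}

Fix $D>0$ and an integer $d\ge D$. Let $\cX_+\subset[1,2]^d$ be a compact set that contains the corner $o=(1,\dots,1)$ and carries a measure giving mass $\asymp r^D$ to balls of radius $r\le1$ centred in $\cX_+$. One can take the cube if $D=d$, and a product of self-similar Cantor sets otherwise. Put $\cX_-=-\cX_+$ and $\cX=\cX_+\cup\cX_-$, and let $\mu$ be the symmetrized probability measure. We use the Euclidean metric, since rescaling to diameter one only multiplies $\eps$ by a constant. Then \eqref{eq:R} holds.

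\begin{proposition}\label{prop:corner}
Let $\eps$ be small and $C\le N\le e^{1/\eps}$. With probability at least $c$,
\[
E^{N,\eps}\ge c\min\{1,\eps^{-D}N^{-1/2}\}.
\]
On the same event, every extension induced by a map satisfies
\[
\|\hat T^{N,\eps}-T^\eps\|\ge c\min\{1,\eps^{-D}N^{-1/2}\}-C\eps^{-D/2}(\eps^D+N^{-1/2}).
\]
\end{proposition}

So Theorem~\ref{thm:regular} is optimal for every $D$. Moreover, norm convergence fails as $\eps\to0$ throughout the range $\eps^{-D}\ll N\le C\eps^{-2D}$. For the cube this includes the extension by the optimal plan used in \cite[Proposition 1]{JMS}.

\begin{proof}
Let $U_r=\{x\in\cX_+:|x-o|\le r\}$ and $r_0=\eps+N^{-1/(2D)}$. By the central limit theorem,
\[
s:=\mu^N(\cX_+)-\mu^N(\cX_-)\in[N^{-1/2},2N^{-1/2}]
\]
with probability at least $c$. Chebyshev's inequality at dyadic radii gives $\mu^N(U_r)\asymp r^D$ for all $r_0\le r\le\sqrt d$, outside an event of probability $CN^{-1/2}$. We assume both properties.

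The plan $\gamma=t^N\mu^N\otimes\mu^N$ has both marginals equal to $\mu^N$. Hence $L_\pm=\gamma(\cX_\pm\times\cX_\pm)$ satisfy $L_+-L_-=s$. For $x,x',y,y'\in\cX_+$, the scaling factors cancel in the identities
\begin{align}
t^N(x,y)\,t^N(-x',-y')&=t^N(x,-y')\,t^N(-x',y)\,e^{-2(x+x')\cdot(y+y')/\eps},\label{eq:cyc1}\\
t^N(x,y)\,t^N(x',-y')&=t^N(x',y)\,t^N(x,-y')\,e^{-2(x-x')\cdot(y+y')/\eps}.\label{eq:cyc2}
\end{align}
Integrating \eqref{eq:cyc1} gives $L_+L_-\le e^{-8/\eps}$. So $L_-\le e^{-4/\eps}$ and $N^{-1/2}\le L_+\le3N^{-1/2}$.

Let $\ell(x)=\int_{\cX_+}t^N(x,y)\dd\mu^N(y)$, so that $\int_{\cX_+}\ell\dd\mu^N=L_+$. Choose $r_1=K_1r_0$, with a constant $K_1\ge1$ so large that $\mu^N(U_{r_1})\ge2L_+$. Some $x'\in U_{r_1}$ then has $\ell(x')\le L_+/\mu^N(U_{r_1})\le1/2$. For $|x-o|\ge4\sqrt d\,r_1$ we have
\[
(x-x')\cdot(y+y')\ge2|x-o|-4\sqrt d\,r_1\ge|x-o| .
\]
Integrating \eqref{eq:cyc2} in $y$ and $y'$ yields, for these $x$,
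\[
\ell(x)\le2\ell(x')e^{-2|x-o|/\eps}\le CL_+r_1^{-D}e^{-2|x-o|/r_1}.
\]
Now sum over dyadic shells. For $r=K_2r_1$ with a large constant $K_2$, we get $\int_{\cX_+\setminus U_r}\ell\dd\mu^N\le L_+/4$. By symmetry, $\gamma(U_r\times U_r)\ge L_+/2$. So $h=\one_{U_r}$ satisfies
\[
\frac{\langle h,T^{N,\eps}h\rangle}{\|h\|^2}\ge\frac{cN^{-1/2}}{r_0^D}\ge c\min\{1,\eps^{-D}N^{-1/2}\}.
\]
By \eqref{eq:gauss}, $t\le C\eps^{-D/2}e^{-4/\eps}$ on $\cX_+\times\cX_+$. This is negligible for $N\le e^{1/\eps}$, and the first claim follows.

Finally, let $\Psi_\#\mu=\mu^N$ and $f=h\circ\Psi$. The Rayleigh quotient of $\hat T^{N,\eps}$ at $f$ is the one just estimated. Since $t\le C\eps^{-D/2}$, that of $T^\eps$ is at most $C\eps^{-D/2}\mu^N(U_r)\le C\eps^{-D/2}r_0^D$.
\end{proof}

\section{Comparison to normalization by self-transport}
\label{sec:self}

The lower bounds come from transporting $\nu^N$ onto $\mu^N$. This can be avoided when $\mu$ is invariant. Let $\check g^N$ be the scaling with both marginals $\mu^N$, defined on all of $\cX\times\cX$. Let $\check T^{N,\eps}$ be the operator on $L^2(\mu^N)$ with kernel $\check g^N(F(x),y)$. It preserves positivity and mass, but it preserves the constant density only approximately. Self-transport kernels also appear in \cite{BSSS}, and they are analysed for smooth densities on the torus in \cite{WR}.

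\begin{theorem}\label{thm:self}
Assume \eqref{eq:R}, $N\ge2$ and $N\eps^{D/2}\ge C\log N$. With probability at least $1-1/N$,
\[
\sup_{\cX\times\cX}|\check g^N/g-1|+\|\check T^{N,\eps}-T_0^{N,\eps}\|\le C\sqrt{\frac{\log N}{N\eps^{D/2}}} .
\]
\end{theorem}

For Lipschitz $F$, Proposition~\ref{prop:extension} now shows that the extension of $\check T^{N,\eps}$ converges to $T^\eps$ in norm once $N\eps^{D/2}/\log N\to\infty$. Up to the logarithm, this is the lattice condition of \cite{JMS}.

\begin{proof}
We have $g\le C\eps^{-D/2}$. Apply Bernstein's inequality at one point of each of the at most $N^C$ cubes of $\cD_{\eps/N}$, and use \eqref{eq:loglip} for the other points. With the stated probability, $|\xi_g|$ and $|\eta_g|$ are at most
\[
\beta=C\big(\log N/(N\eps^{D/2})\big)^{1/2}
\]
on all of $\cX$, and $\mu^N(A_k)\ge\mu_k/2$ for all $k$. By hypothesis $\beta$ is small.

Write $\check g^N=g\,b(x)b(y)$, so that
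\[
1/b(x)=\int g(x,y)b(y)\dd\mu^N(y)\qquad\text{for all }x\in\cX .
\]
Let $b_+$ and $b_-$ be the maximum and minimum of the continuous function $b$. Evaluating at the two extremal points gives $(1+\beta)^{-1}\le b_+b_-\le(1-\beta)^{-1}$.

Let $A$ be a cell containing a maximum point, and let $\bar b$ be the $\mu^N$-mean of $b$ on $A$. By \eqref{eq:gauss}, $g\ge c/\mu^N(A)$ on $A\times A$. Hence
\[
(1+\beta)b_-\ge1/b_+\ge(1-\beta)b_-+c(\bar b-b_-),
\]
so $\bar b\le(1+C\beta)b_-$. At a point $x'\in A$ with $b(x')\le\bar b$ we then find
\[
(1-C\beta)b_+\le1/b(x')\le(1+\beta)b_+-c(b_+-\bar b),
\]
so $\bar b\ge(1-C\beta)b_+$. Thus $b_+\le(1+C\beta)b_-$, and $|b-1|\le C\beta$. The bound on the operators follows by the Schur test.
\end{proof}

\section{Conclusion}

For independent samples, the worst-case error of the entropic transfer operator is of order $m(\eps)^{-3/2}N^{-1/2}$ in general, and of order $\eps^{-D}N^{-1/2}$ for invariant doubling measures. The gap between the sample sizes $\eps^{-2D}$ and $\eps^{-D/2}$ is caused by enforcing the invariance of $\mu^N$ through transport.

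Some questions are not settled here. Under \eqref{eq:R} our lower bound concerns the operator norm, and we have shown optimality for individual eigenvalues only in the general class. Both lower bounds use disconnected supports, so the original method may need fewer samples on a connected manifold. Proposition~\ref{prop:extension} uses a plan adapted to the cubes instead of the optimal one. Finally, Proposition~\ref{prop:stability} is deterministic and applies to points along a trajectory, but our probabilistic estimates require independence.

\end{document}
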